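\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\oX}{\overline{X}}
\newcommand{\oY}{\overline{Y}}
\begin{document}
\title{A short proof of Pass's continuity theorem for optimal transportation between unequal dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Pass showed that an optimal map from a planar domain to an interval is continuous, and is given by an explicit mass splitting rule, when the cost and the marginals satisfy a mass comparison condition. We give a short proof which uses no prior result from optimal transportation. One comparison, made at an intermediate point of the target, shows that the splitting rule defines a continuous map on the closed domain, and one integration shows that this map is the unique optimizer. We also give a short proof of Pass's reduction to equal dimensions for $c$-convex targets.
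\end{abstract}

\section{Introduction}
Consider Borel probability measures $\mu$ and $\nu$ on manifolds $X$ and $Y$ of dimensions $m\geq n$, and a cost $c:X\times Y\to\mathbb{R}$. Monge's problem asks for a Borel map $F$ with $F_{\#}\mu=\nu$ for which
\[
\int_X c(x,F(x))\,d\mu
\]
is least. Kantorovich's problem is to minimize $\int c\,d\gamma$ over all \emph{plans}, that is, measures $\gamma$ on $X\times Y$ with marginals $\mu$ and $\nu$. Each admissible map induces the plan $(\id,F)_{\#}\mu$.

For $m=n$, the regularity of optimal maps is governed by the conditions of Ma, Trudinger and Wang \cite{mtw}; see also Loeper \cite{loeper} and Liu \cite{liu}. Pass \cite{pass} obtained two results for $m>n$. If $Y$ is $c$-convex and the level sets of $D_yc(\cdot,y)$ are connected, the problem reduces to one between spaces of dimension $n$. Without $c$-convexity, but with $m=2$ and $n=1$, a mass comparison condition forces the optimal map to be continuous and determines it explicitly \cite[Theorem 4.8 and Corollary 4.9]{pass}. The second result is our main subject. Its original proof starts from the $c$-monotonicity of an optimal plan, passes through five lemmas, and locates the support of the plan by a contradiction involving two auxiliary points.

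The closest later work is the theory of \emph{nested} problems of Chiappori, McCann and Pass \cite{cmp}, extended to $n>1$ in \cite{mp}. Theorem 4 of \cite{cmp} assumes that the regions cut off by the mass splitting level sets are nested, and deduces optimality and, when $\spt\nu$ is connected, continuity on the open set $X$. It covers more data than Pass's theorem. Its proof follows an interval of admissible levels for each $y$, establishes one-sided continuity of the endpoints, and controls two kinds of gaps on which the map is not defined. Nenna and Pass \cite[Section 2.2]{np} derive nestedness from a mass comparison akin to that of \cite{pass}, made at the lower of two given points of $Y$.

The proof given here has one new ingredient. To compare two points $s<t$ of the target, we apply the hypothesis at a third point strictly between them. This gives strict inequalities at both $s$ and $t$, so the boundaries of $X$ and $Y$ need no separate case. It follows at once that the splitting rule defines a map on all of $\oX$ with compact graph. Since continuity is obtained first, there are no gaps to control and no regularity of the levels to establish beyond measurability. Neither $c$-monotonicity nor the existence of an optimal plan is used. The splitting rule is due to Pass. The last step, integrating the splitting level to obtain a potential, is taken from \cite{cmp}, as is the link between nestedness and uniqueness of the splitting point.

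Section 2 fixes notation and records the elementary test for optimality. Section 3 treats the reduction for $c$-convex targets. There the quotient and the reduced cost are those of \cite{pass}, and we only shorten the verification. Section 4, which is independent of Section 3, proves the continuity theorem. Numbered references to \cite{pass} follow its arXiv version.

\section{Conditions and definitions}
As in \cite{pass}, $X$ and $Y$ lie in larger manifolds and have compact closures there. Supports of measures are taken in these closures. For $x\in\oX$ and $y\in Y$, put
\[
L_x(y)=\{\xi\in X: D_yc(\xi,y)=D_yc(x,y)\}.
\]

\begin{definition}
The target $Y$ is \emph{$c$-convex} if $D_xc(x,Y)\subseteq T_x^*X$ is convex for every $x\in X$. It is \emph{$c$-linear} if each of these sets lies in an $n$-dimensional affine subspace.
\end{definition}

For a $C^2$ cost, $c$-convexity implies $c$-linearity. Indeed, a convex set has interior points in its affine hull, while $D_xc(x,Y)$ has Hausdorff dimension at most $n$.

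The following conditions are used in Section 3.

\medskip\noindent
\textbf{(A0)}: $c\in C^4(\oX\times\oY)$.\\
\textbf{(A1)}: $D_xc(x,\cdot)$ is injective on $\oY$ for each $x\in X$.\\
\textbf{(A2)}: $D^2_{xy}c(x,y):T_yY\to T_x^*X$ is injective at each $(x,y)\in X\times Y$.

\medskip
Assume \textbf{(A0)}, \textbf{(A2)} and $c$-linearity. Given $\mathbf u\in T_xX$ and $\mathbf w\in T_yY$, let $\beta(s)$ leave $x$ with velocity $\mathbf u$, and let $y(t)$ leave $y$ with velocity $\mathbf w$ in such a way that $D_xc(x,y(t))$ is affine in $t$. The quantity
\[
MTW^c_{xy}\langle\mathbf u,\mathbf w\rangle=-\frac32\,\frac{\partial^4}{\partial s^2\partial t^2}\Big|_{s=t=0}c(\beta(s),y(t))
\]
does not depend on the choice of $\beta$.

\medskip\noindent
\textbf{(A3W)}: $MTW^c_{xy}\langle\mathbf u,\mathbf w\rangle\geq0$ whenever $\mathbf u\cdot D^2_{xy}c\cdot\mathbf w=0$.\\
\textbf{(A3S)}: The inequality is strict if, in addition, $\mathbf u\cdot D^2_{xy}c\neq0$ and $\mathbf w\neq0$.

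\medskip
Both theorems end with the easy half of Kantorovich duality.

\begin{lemma}\label{test}
Let $c:X\times\oY\to\mathbb R$ and $v:\oY\to\mathbb R$ be bounded and Borel. Suppose that $F_{\#}\mu=\nu$ and that, for $\mu$-almost every $x$, the point $F(x)$ is the only minimizer of $c(x,\cdot)-v$ on $\oY$. Then $(\id,F)_{\#}\mu$ is the unique optimal plan.
\end{lemma}

\begin{proof}
For any plan $\gamma$, both $v(y)$ and $v(F(x))$ have $\gamma$-integral $\int v\,d\nu$. Hence
\[
\int c\,d\gamma-\int c(x,F(x))\,d\mu
=\int\big[c(x,y)-v(y)\big]-\big[c(x,F(x))-v(F(x))\big]\,d\gamma .
\]
The right side is nonnegative, and is zero only if $y=F(x)$ holds $\gamma$-almost everywhere.
\end{proof}

\section{Reduction for $c$-convex targets}
In this section only, we use the standard existence theorem, in the following form; see \cite{levin}, \cite{gm} and \cite[Chapters 5 and 10]{villani}.

\begin{theorem}\label{exist}
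Assume \textbf{(A0)} and \textbf{(A1)}, and let $\mu$ vanish on Borel sets of Hausdorff dimension at most $m-1$. Then there are a Borel map $F$ and a continuous function $v$ satisfying the hypotheses of Lemma \ref{test}.
\end{theorem}

Fix $y_0\in Y$ and set $Q(x)=D_yc(x,y_0)$, $Z=Q(X)$ and $\alpha=Q_{\#}\mu$. The differential $DQ(x)$ is the transpose of $D^2_{xy}c(x,y_0)$. Under \textbf{(A2)}, therefore, $Q$ is a submersion, $Z$ is open in the $n$-dimensional space $T^*_{y_0}Y$, and the fibres of $Q$ foliate $X$ with codimension $n$.

\begin{theorem}[Pass]\label{reduction}
Assume \textbf{(A0)} and \textbf{(A2)}. Suppose that $Y$ is $c$-linear and that $L_x(y)$ is connected for all $(x,y)\in X\times Y$.

(i) For each $x\in X$ and $y\in Y$, the set $L_x(y)$ is the fibre of $Q$ through $x$. There is a bounded continuous function $b$ on $Z\times\oY$ such that
\begin{equation}\label{factor}
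c(x,y)=b(Q(x),y)+c(x,y_0).
\end{equation}

(ii) Under the hypotheses of Theorem \ref{exist}, $F=T\circ Q$ holds $\mu$-almost everywhere, where $T$ induces the unique optimal plan between $\alpha$ and $\nu$ for the cost $b$.
\end{theorem}

\begin{proof}
(i) The $n$-dimensional affine space containing $D_xc(x,Y)$ is parallel to the range of $D^2_{xy}c(x,y_0)$, because that range is tangent to it and has dimension $n$. This range annihilates $\ker DQ(x)$, and hence so does $D_xc(x,y)-D_xc(x,y_0)$ for every $y\in\oY$. Thus $c(\cdot,y)-c(\cdot,y_0)$ is constant on each of the connected fibres of $Q$, which is (\ref{factor}). In terms of a local $C^3$ section $\sigma$ of $Q$, we have $b(z,y)=c(\sigma(z),y)-c(\sigma(z),y_0)$, so $b$ is bounded and continuous. Differentiating (\ref{factor}) in $y$ gives $L_x(y_0)\subseteq L_x(y)$. As $y_0$ was arbitrary, equality holds.

(ii) By (\ref{factor}), the functions $c(x,\cdot)-v$ and $b(Q(x),\cdot)-v$ have the same minimizers. Let $T(z)$ be the minimizer of $b(z,\cdot)-v$ when it is unique, and $y_0$ otherwise. Since $\oY$ is compact, uniqueness holds on a $G_\delta$ set on which $T$ is continuous, so $T$ is Borel. Then $F=T\circ Q$ almost everywhere and $T_{\#}\alpha=\nu$, and Lemma \ref{test} applies to $b$, $v$ and $T$.
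\end{proof}

The same identity carries the structural conditions over to $b$. The formula for $b$ in terms of $\sigma$ provides all the derivatives that they involve.

\begin{proposition}
Under the hypotheses of Theorem \ref{reduction}, $b$ satisfies \textbf{(A2)} and $D_yb(\cdot,y)$ is injective for each $y\in Y$. Each of \textbf{(A1)}, \textbf{(A3W)} and \textbf{(A3S)} holds for $b$ exactly when it holds for $c$, and $Y$ is $b$-convex exactly when it is $c$-convex.
\end{proposition}

\begin{proof}
The injectivity of $D_yb(\cdot,y)$ restates the description of $L_x(y)$. Differentiating (\ref{factor}) in $x$ gives
\[
D_xc(x,\cdot)=D_xc(x,y_0)+DQ(x)^*\,D_zb(Q(x),\cdot).
\]
So $D_xc(x,\cdot)$ is $D_zb(Q(x),\cdot)$ followed by an injective affine map. This settles \textbf{(A1)}, \textbf{(A2)} and convexity. It also shows that $c$ and $b$ define the same curves $y(t)$, and that $\mathbf u\cdot D^2_{xy}c=(DQ\,\mathbf u)\cdot D^2_{zy}b$. The last term of (\ref{factor}) does not depend on $t$, so
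\[
MTW^c_{xy}\langle\mathbf u,\mathbf w\rangle=MTW^b_{Q(x)y}\langle DQ\,\mathbf u,\mathbf w\rangle .
\]
As $DQ(x)$ is onto, the claims about \textbf{(A3W)} and \textbf{(A3S)} follow.
\end{proof}

The regularity of $F$ is thereby a question about $T$, to which the equal dimensional theory is applied in \cite{pass}. We do not repeat those applications.

\section{Continuity for non-$c$-convex targets}
Now let $X\subset\mathbb R^2$ be bounded, open and connected, and let $Y$ be a bounded open interval, rescaled to $(0,1)$. Let $\mu$ and $\nu$ be absolutely continuous, let $c\in C^2(\oX\times\oY)$, and write $g=\partial c/\partial y$. We assume that $\nabla_xg$ does not vanish on $X\times\oY$. The next two definitions come from \cite{pass}.

\begin{definition}
A point $t\in\oY$ \emph{splits the mass} at $x\in\oX$ if it is a zero of
\[
\Phi(x,t):=\mu\big(\{\xi\in X: g(\xi,t)>g(x,t)\}\big)-\nu\big((0,t)\big).
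\]
\end{definition}

\begin{definition}
A point $p\in\oX$ is a \emph{pivot} if, for all $s<t$ in $Y$,
\begin{gather}
g(x,t)\geq g(p,t)\quad\text{for every }x\in L_p(s),\tag{P}\\
\mu\Big(\bigcup_{r\in[s,t]}L_p(r)\Big)<\nu([s,t]).\tag{MCP}
\end{gather}
\end{definition}

In the language of \cite{pass}, a pivot is a point of the set $P$ with the mass comparison property.

The level sets of $g(\cdot,t)$ in $X$ are $C^1$ curves, hence $\mu$-null. By dominated convergence, $\Phi$ is continuous on $\oX\times\oY$. Also, for fixed $t$, $\Phi(x,t)$ is a nonincreasing function of $g(x,t)$:
\begin{equation}\label{order}
g(x,t)\geq g(x',t)\quad\Longrightarrow\quad\Phi(x,t)\leq\Phi(x',t).
\end{equation}

\begin{lemma}\label{pivot}
Let $p$ be a pivot, $x\in\oX$, and $s<t$ in $\oY$.

(i) If $g(x,s)>g(p,s)$, then $g(x,t)\geq g(p,t)$.

(ii) $\Phi(p,t)<\Phi(p,s)$.
\end{lemma}

\begin{proof}
(i) Otherwise $g(x,\cdot)-g(p,\cdot)$ is positive at $s$ and negative at $t$. This persists after moving $x$ slightly into $X$ and $s,t$ slightly into $Y$. Then $x\in L_p(r)$ for some $r\in(s,t)$, contrary to (P).

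(ii) By continuity, it is enough to show that $\Phi(p,\cdot)$ is strictly decreasing on $Y$. For $s<t$ in $Y$, any $\xi\in X$ with $g(\xi,t)>g(p,t)$ and $g(\xi,s)\leq g(p,s)$ lies on $L_p(r)$ for some $r\in[s,t]$. Therefore
\[
\Phi(p,t)-\Phi(p,s)\leq\mu\Big(\bigcup_{r\in[s,t]}L_p(r)\Big)-\nu([s,t])<0.\qedhere
\]
\end{proof}

Here is the main theorem.

\begin{theorem}[Pass]\label{main}
Suppose that whenever $t\in\oY$ splits the mass at $x\in\oX$, there is a pivot $p$ with $g(p,t)=g(x,t)$. Then exactly one point $F(x)\in\oY$ splits the mass at each $x\in\oX$. The map $F$ is continuous on $\oX$, the plan $\gamma=(\id,F)_{\#}\mu$ is the unique optimal plan, and
\[
\spt\gamma=\{(x,F(x)):x\in\spt\mu\}.
\]
\end{theorem}

\begin{proof}
\emph{The map.} For each $r\in\oY$, the function $\Phi(\cdot,r)$ is $\leq0$ where $g(\cdot,r)$ is largest and $\geq0$ where it is smallest. It therefore vanishes somewhere on the connected set $\oX$, and by hypothesis it vanishes at some pivot $p_r$.

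Let $s<t$ in $\oY$ and suppose that $\Phi(x,s)\leq0$. Choose $r$ strictly between $s$ and $t$, and put $p=p_r$. Lemma \ref{pivot}(ii) gives $\Phi(p,s)>0>\Phi(p,t)$. Thus $g(x,s)>g(p,s)$ by (\ref{order}), so $g(x,t)\geq g(p,t)$ by Lemma \ref{pivot}(i), and so $\Phi(x,t)\leq\Phi(p,t)<0$ by (\ref{order}). We have shown that
\begin{equation}\label{cross}
\Phi(x,s)\leq0\ \text{ and }\ s<t\quad\Longrightarrow\quad\Phi(x,t)<0.
\end{equation}
Since $\Phi(x,0)\geq0\geq\Phi(x,1)$, the function $\Phi(x,\cdot)$ has a zero $F(x)$. By (\ref{cross}), it is positive before $F(x)$ and negative after it. The graph of $F$ is the compact set $\{\Phi=0\}$, so $F$ is continuous.

\emph{Optimality.} Let $k(t)=\max\{g(x,t):x\in\oX,\ \Phi(x,t)=0\}$. This function is bounded and, because $\{\Phi=0\}$ is compact, upper semicontinuous. Applying (\ref{order}) to $x$ and a point attaining the maximum gives
\begin{equation}\label{sign}
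g(x,t)<k(t)\ \text{ for }t<F(x),\qquad g(x,t)>k(t)\ \text{ for }t>F(x).
\end{equation}
Consequently, for every $t\in\oY$,
\[
\mu(\{F<t\})\leq\mu(\{g(\cdot,t)>k(t)\})=\nu((0,t))\leq\mu(\{F\leq t\}).
\]
The distribution functions of $F_{\#}\mu$ and $\nu$ thus agree off a countable set, so $F_{\#}\mu=\nu$. With $v(y)=\int_0^yk(t)\,dt$, (\ref{sign}) also gives
\[
\big[c(x,y)-v(y)\big]-\big[c(x,F(x))-v(F(x))\big]=\int_{F(x)}^{y}\big(g(x,t)-k(t)\big)\,dt>0
\]
for all $y\neq F(x)$. By Lemma \ref{test}, $\gamma$ is the unique optimal plan. Its support is as stated because $F$ is continuous.
\end{proof}

The sign pattern of $\Phi$ also gives Pass's formula $F(x)=\sup\{t:\Phi(x,t)>0\}$, with $\sup\emptyset=0$.

\begin{remark}
The proof works unchanged for $X\subset\mathbb R^m$. Absolute continuity and the condition $\nabla_xg\neq0$ served only to ensure that $\nu$ has no atoms and that $\mu$ does not charge the level sets of $g(\cdot,t)$. The hypothesis of the theorem can also be weakened: it suffices that each $r$ in a dense subset of $Y$ split the mass at one pivot.
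\end{remark}

Theorem \ref{main} makes explicit two conventions of \cite{pass}. There, $(x,F(x))\in\spt\gamma$ is asserted for every $x\in\oX$, which presupposes $\spt\mu=\oX$; in that case it is exactly our conclusion. Also, the nonvanishing of $\nabla_xg$ must include the endpoints of $Y$. The statement would be false without either convention.

\begin{example}
Let $X=(0,1)^2$ and let $\nu$ be uniform on $Y=(0,1)$. For both of the following costs, $L_p(t)$ is a null set independent of $t\in Y$. Every point is then a pivot, and the hypothesis of Theorem \ref{main} holds with $p=x$.

If $c(x,y)=-x_1y$ and $\mu$ vanishes on a disk, no plan has a point of its support above the centre of the disk.

If $c(x,y)=-x_1y^2$ and $\mu$ is uniform, then $\nabla_xg$ vanishes only at $y=0$. Here $\Phi(x,t)=x_1-t$ for $t>0$, while $\Phi(x,0)=0$. Both $0$ and $x_1$ split the mass at $x$.
\end{example}

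\end{document}
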